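\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ati}{ati}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cost}{cost}

\title{A Short Proof of the Zero-One Law for Column Subset Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entrywise low rank approximation asks for a rank-$k$ matrix $B$ that minimizes $\sum_{i,j}g(A_{i,j}-B_{i,j})$, for a given $n\times n$ matrix $A$ and loss $g$. Song, Woodruff and Zhong proved that if $g$ is approximately monotone and obeys an approximate triangle inequality, then polylogarithmically many regression calls find $O(k\log n)$ columns of $A$ that span a good approximation. We give a one-page proof of their theorem under the same hypotheses, with the factor $O(k\log k)$ in the approximation ratio replaced by $4(2k+1)$. Earlier proofs construct a well-conditioned spanning subset of a random sample and control the errors of the sampled columns. We do neither. We only count the columns of small error that the rest of the sample fails to fit, and a single linear dependency shows that there are at most $k$ of them.
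\end{abstract}

\section{Introduction}

Replacing a data matrix by one of low rank is a basic step in machine learning and numerical linear algebra. Under squared error, the best replacement comes from the singular value decomposition. Squared error suits Gaussian noise, however, and a few outliers can dominate it. For independent noise with density proportional to $e^{-g(z)}$, maximum likelihood leads instead to the loss $\|A-B\|_g=\sum_{i,j}g(A_{i,j}-B_{i,j})$; see \cite{uhzb16}. Minimizing this loss is NP-hard already for $g(x)=|x|$ and rank one \cite{gv18}. One therefore looks for approximate solutions of somewhat larger rank, preferably spanned by columns of $A$.

Such algorithms were first found for particular losses, including $\ell_1$ \cite{swz17}, $\ell_p$ \cite{cgklpw17} and $\ell_0$ \cite{bkw17}. Song, Woodruff and Zhong \cite{swz19} then showed that two structural properties of $g$ suffice, and gave examples showing that neither can be dropped. Their algorithm is short. Its analysis, like that of its successors \cite{mw21,wy23}, has many more parts, which suggests the following question.

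\begin{question}
Does the general column subset selection theorem have a proof as simple as its algorithm?
\end{question}

{\bf Notation.} We write $[n]=\{1,\dots,n\}$, and $A_j$ for column $j$ of $A$. For a set or list $H$ of indices, $A_H$ is the matrix of the corresponding columns. Lists may contain repetitions. Put
\[
\cost(j\mid H)=\min_x\|A_Hx-A_j\|_g .
\]
This depends only on which indices occur in $H$, and adding indices cannot increase it. Minima that are not attained are read as infima. We assume $n\ge2$ and $1\le k\le n$.

\subsection{Our Results}

We use the three properties of a loss $g:\R\to\R_{\ge0}$ introduced in \cite{swz19}.

{\bf Approximate triangle inequality.} The loss has this property with constant $\ati_{g,t}$ if $g(x_1+\dots+x_t)\le\ati_{g,t}\cdot(g(x_1)+\dots+g(x_t))$ for all real $x_1,\dots,x_t$.

{\bf Monotone property.} The loss is $\mon_g$-monotone if $|x|\le|y|$ implies $g(x)\le\mon_g\cdot g(y)$.

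{\bf Regression property.} The loss has the $(\reg_{g,d},\mathcal T_{\reg,g,n,d,m})$-regression property if there is a solver that takes $M\in\R^{n\times d}$ and $B\in\R^{n\times m}$, runs in time $\mathcal T_{\reg,g,n,d,m}$, and with probability $1-1/\poly(nm)$ returns a $\reg_{g,d}$-approximate fit of every $B_j$ by $M$, together with estimates $v_j$ satisfying
\[
\min_x\|Mx-B_j\|_g\;\le\; v_j\;\le\;\reg_{g,d}\cdot\min_x\|Mx-B_j\|_g\qquad\text{for all }j\in[m].
\]

\begin{theorem}\label{thm:main}
Let $A\in\R^{n\times n}$, $k'=2k+1$ and $\OPT=\min_{\rank(B)\le k}\|A-B\|_g$. Suppose that $g$ has the $\ati_{g,k'}$-approximate triangle inequality, is $\mon_g$-monotone, and has the $(\reg_{g,k'},\mathcal T_{\reg,g,n,k',n})$-regression property. Then Algorithm~\ref{alg:main} takes time $\widetilde O(n+\mathcal T_{\reg,g,n,k',n})$ and returns a set $S$ of $O(k\log n)$ column indices for which, with probability at least $0.99$,
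\[
\min_X\|A_SX-A\|_g\;\le\;4k'\cdot\ati_{g,k'}\cdot\mon_g\cdot\reg_{g,k'}\cdot\OPT .
\]
\end{theorem}

This is the main theorem of \cite{swz19} (Theorem 1.2 there), with $4k'$ in place of $O(k\log k)$. The proof is self-contained. Our contribution is its simplicity: Woodruff and Yasuda \cite{wy23} have already given a technique for removing the $\log k$, which they note applies generally.

Appendix~\ref{app:special}, which Theorem~\ref{thm:main} does not need, shows that changing one step also gives the sharper ratios of \cite{wy23} for special losses, with only $O(k\log n)$ columns.

\subsection{Overview of our Approach and Related Work}

\paragraph{Earlier analyses.}
The algorithmic scheme is due to Chierichetti et al.\ \cite{cgklpw17}: sample $O(k)$ of the remaining columns, discard a constant fraction that the sample fits well, and repeat. Our algorithm is a minor variant of the version in \cite{swz19}, which keeps the best of several samples in each round.

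Write $A=A^*+\Delta$ with $A^*$ optimal, and call $\|\Delta_j\|_g$ the error of column $j$. The proof in \cite{swz19} adds a test column to the sample, selects a maximum-determinant submatrix of $A^*$ on these columns, and uses Cramer's rule to bound the fitting coefficients. It then needs three more events. The sample must avoid the costliest $1/(100k)$ fraction of the columns, its total error must be comparable to a tail sum of the errors, and the test column must have small error. Finally, it counts the rounds in which each error appears in a tail sum.

Mahankali and Woodruff \cite{mw21} replace determinants by Lewis weights for $\ell_p$ with $1\le p<2$. The closest work to ours is \cite{wy23}, whose general theorem concerns losses of at least linear growth. It takes tail sums after deleting the costliest quarter of the columns, splits the columns into classes of comparable error, and obtains spanning sets from coresets for L\"owner--John ellipsoids. Smaller spanning sets were later found by local search \cite{bmv23}.

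\paragraph{Counting the exceptions.}
Fix a threshold $\tau$ and call a column cheap if its error is at most $\tau$. Any $k+1$ columns of $A^*$ are linearly dependent. If the corresponding columns of $A$ are cheap, then solving the dependency for its largest coefficient fits one of them well by the others. So in \emph{every} list of columns, at most $k$ are both cheap and badly fitted by the rest.

This statement needs no spanning set, and it does not care what else is in the list. Hence there is no event about the errors in the sample to establish or condition on. It also bounds the cost of a fit by one order statistic of the errors, so tail sums and error classes never arise. The column removed $t$-th from last is simply charged to the $\lceil t/4\rceil$-th largest error.

The individual devices have precedents. Pivoting on the largest entry of a null vector is classical in rank-revealing factorizations \cite{f86,c87}. The symmetry between the test column and the sample is used in \cite{cgklpw17,swz19}, and in abstract form it is the sampling lemma of \cite{c95,gw01}. Setting aside the costliest quarter is from \cite{wy23}. Comparing each round with a quantile of the optimal solution goes back to successive sampling for $k$-median \cite{mp04}.

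\section{Algorithm for General Losses}\label{sec:alg}

Set $r=\lfloor\log_{8/7}n\rfloor+1$ and $L=\lceil7\ln(200r)\rceil$. We start with the size of the output and the running time of Algorithm~\ref{alg:main}. Each round removes at least an eighth of $T$, so there are at most $r$ rounds and $|S|\le k'r=O(k\log n)$. A trial consists of one regression call and one linear-time selection. The total time is thus $O(rL\cdot(n+\mathcal T_{\reg,g,n,k',n}))$, as claimed.

There are at most $rL=O(\log n\log\log n)$ regression calls, each failing with probability $1/\poly(n)$. We may therefore assume that all of them succeed except with probability $1/200$.\footnote{If the polynomial is too small for this, use the entrywise median of the estimates from a constant number of independent runs.} The lemmas below are proved in Appendix~\ref{app:proofs}.

\begin{algorithm}[t]
\caption{Column subset selection for a general loss}\label{alg:main}
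\begin{algorithmic}[1]
\State $T\gets[n]$, $S\gets\emptyset$
\While{$T\neq\emptyset$} \Comment{one round}
  \State $m\gets|T|$
  \For{$\ell=1,\dots,L$} \Comment{one trial}
    \State Draw a list $H_\ell$ of $k'$ independent uniform elements of $T$
    \State Call the solver on $(A_{H_\ell},A)$ to get estimates $v_j$ of $\cost(j\mid H_\ell)$
    \State $R_\ell\gets$ the $\lceil m/8\rceil$ indices $j\in T$ with smallest $v_j$, breaking ties arbitrarily
    \State $s_\ell\gets\max_{j\in R_\ell}v_j$
  \EndFor
  \State Choose $\ell$ with smallest $s_\ell$, and set $S\gets S\cup H_\ell$, $T\gets T\setminus R_\ell$
\EndWhile
\State \Return $S$
\end{algorithmic}
\end{algorithm}

\subsection{Properties of Uniform Sampling}

Write $A=A^*+\Delta$, where $\rank(A^*)\le k$ and $\|\Delta\|_g=\OPT$.\footnote{The proof bounds the cost in terms of $\|A-A^*\|_g$ for any fixed $A^*$ of rank at most $k$. If $\OPT$ is not attained, apply it along a sequence with $\|A-A^*\|_g$ decreasing to $\OPT$. The events that the bounds hold are nested, so their intersection also has probability at least $0.99$.} Let $\delta_j=\|\Delta_j\|_g$. For the analysis, number the columns so that $\delta_1\ge\dots\ge\delta_n$, and put
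\[
\lambda=k'\cdot\ati_{g,k'}\cdot\mon_g .
\]
The first lemma is deterministic. It is the only place where we use the rank of $A^*$ or the two structural properties of $g$.

\begin{lemma}\label{lem:count}
Let $\tau\ge0$, let $U=(u_1,u_2,\dots)$ be a finite list of column indices, and let $U_{-i}$ be the list with position $i$ deleted. Call position $i$ \emph{exceptional} if $\delta_{u_i}\le\tau$ and $\cost(u_i\mid U_{-i})>\lambda\tau$. Then at most $k$ positions are exceptional.
\end{lemma}

In a random list all positions are equally likely to be exceptional, which gives the second lemma.

\begin{lemma}\label{lem:sample}
Let $T\subseteq[n]$ have size $m\ge1$, and let $H$ be a list of $k'$ independent uniform elements of $T$. With probability at least $1/7$, at least $m/8$ indices $j\in T$ satisfy $\cost(j\mid H)\le\lambda\,\delta_{\lceil m/4\rceil}$.
\end{lemma}

\subsection{Correctness}

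Keeping the best of $L$ trials makes this bound hold in all rounds at once.

\begin{lemma}\label{lem:rounds}
With probability at least $0.99$, every index $j$ removed in a round that starts with $|T|=m$ satisfies $\cost(j\mid S)\le\reg_{g,k'}\cdot\lambda\,\delta_{\lceil m/4\rceil}$, where $S$ is the output.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the columns as $j_n,j_{n-1},\dots,j_1$ in order of removal, with any order inside a round. The round that removes $j_t$ starts with $j_t,\dots,j_1\in T$. So it has $m\ge t$, and $\delta_{\lceil m/4\rceil}\le\delta_{\lceil t/4\rceil}$. On the event of Lemma~\ref{lem:rounds},
\[
\min_X\|A_SX-A\|_g=\sum_{t=1}^n\cost(j_t\mid S)\le\reg_{g,k'}\cdot\lambda\sum_{t=1}^n\delta_{\lceil t/4\rceil}\le4\reg_{g,k'}\cdot\lambda\cdot\OPT,
\]
because $\lceil t/4\rceil$ takes each value at most four times.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:alg}}\label{app:proofs}

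\subsection{Proof of Lemma~\ref{lem:count}}

\begin{proof}
Suppose that $I$ is a set of $k+1$ exceptional positions. Since $\rank(A^*)\le k$, there is a nontrivial relation $\sum_{i\in I}c_iA^*_{u_i}=0$. Let $p\in I$ maximize $|c_p|$, and rescale so that $c_p=-1$. Then all $|c_i|\le1$, and
\begin{equation}\label{eq:fit}
\cost(u_p\mid U_{-p})\le\Big\|\sum_{i\in I}c_iA_{u_i}\Big\|_g=\Big\|\sum_{i\in I}c_i\Delta_{u_i}\Big\|_g .
\end{equation}
Pad the last sum to $k'$ terms with copies of $0\cdot\Delta_{u_p}$. By monotonicity, each term has loss at most $\mon_g\cdot\tau$. The approximate triangle inequality, applied in each coordinate, bounds \eqref{eq:fit} by $\ati_{g,k'}\cdot k'\cdot\mon_g\cdot\tau=\lambda\tau$. So $p$ is not exceptional, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sample}}

\begin{proof}
Let $\tau=\delta_{\lceil m/4\rceil}$, and append to $H$ one more independent uniform element $u$ of $T$. Fewer than $m/4$ indices $j$ have $\delta_j>\tau$. By symmetry and Lemma~\ref{lem:count}, the last of the $2k+2$ positions is exceptional with probability at most $k/(2k+2)$. Hence
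\[
\Pr[\cost(u\mid H)>\lambda\tau]\le\Pr[\delta_u>\tau]+\frac{k}{2k+2}<\frac14+\frac12=\frac34 .
\]
The left side is the expected fraction of indices $j\in T$ with $\cost(j\mid H)>\lambda\tau$. By Markov's inequality, this fraction exceeds $7/8$ with probability at most $6/7$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rounds}}

\begin{proof}
Call a trial good if its list satisfies the conclusion of Lemma~\ref{lem:sample}. Given the earlier rounds, a round has no good trial with probability at most $(6/7)^L\le e^{-L/7}\le1/(200r)$. So with probability at least $0.99$, every round has a good trial and every regression call succeeds.

On this event, a good trial has at least $\lceil m/8\rceil$ indices $j\in T$ with $v_j\le\reg_{g,k'}\cdot\lambda\,\delta_{\lceil m/4\rceil}$. Its score is therefore at most this value, and so is the score $s_\ell$ of the chosen trial. Every $j\in R_\ell$ satisfies $\cost(j\mid S)\le\cost(j\mid H_\ell)\le s_\ell$.
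\end{proof}

\section{Sharper Bounds for Special Losses}\label{app:special}

Using $2k$ columns in Lemma~\ref{lem:count} allows a dependency with bounded Euclidean norm. The idea of exploiting such coefficients, and the linear growth condition in part (i), are from \cite{wy23}.

\begin{theorem}
Suppose that $g$ has the regression property in dimension $d=4k-1$. Run Algorithm~\ref{alg:main} with lists of length $d$. It returns $O(k\log n)$ columns, and with probability at least $0.99$ its approximation ratio is at most
\begin{enumerate}
\item[(i)] $8\sqrt k\cdot\ati_{g,2k}\cdot\reg_{g,d}/\lin_g$, if $g$ has the $\ati_{g,2k}$-approximate triangle inequality and, for a constant $\lin_g>0$, satisfies $g(cx)\le|c|\,g(x)/\lin_g$ whenever $|c|\le1$;
\item[(ii)] $16k\cdot\reg_{g,d}$, if $g(x)=\phi(x^2)$ with $\phi$ concave and nondecreasing and $\phi(0)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
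Redefine $\lambda=2\sqrt k\,\ati_{g,2k}/\lin_g$ in case (i), and $\lambda=4k$ in case (ii). We show that a list has at most $2k-1$ exceptional positions. Since $(2k-1)/(d+1)<1/2$, the rest of the proof of Theorem~\ref{thm:main} is then unchanged and gives the ratio $4\lambda\reg_{g,d}$.

Suppose that $I$ consists of $2k$ exceptional positions. Let $P$ be the orthogonal projection of $\R^I$ onto $\{c:\sum_{i\in I}c_iA^*_{u_i}=0\}$. Its trace is at least $k$, so $P_{p,p}\ge1/2$ for some $p$. The dependency $c=-P_p/P_{p,p}$ has $c_p=-1$ and $\|c\|_2^2=1/P_{p,p}\le2$. Thus \eqref{eq:fit} holds, all $|c_i|\le1$, and $\|c\|_1\le2\sqrt k$.

In case (i), the right side of \eqref{eq:fit} is at most $\ati_{g,2k}\|c\|_1\tau/\lin_g\le\lambda\tau$. In case (ii), $\phi$ is subadditive, so Cauchy--Schwarz gives $g(\sum_ic_ix_i)\le\phi(2\sum_ix_i^2)\le2\sum_ig(x_i)$. The right side of \eqref{eq:fit} is then at most $4k\tau=\lambda\tau$. In both cases $p$ is not exceptional, a contradiction.
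\end{proof}

For losses of at least linear growth, \cite{wy23} obtains the factor $O(\sqrt{k\log\log k})$ with $O(k\log\log k\cdot\log^2n)$ columns, and the spanning sets of \cite{bmv23} remove the $\log\log k$. Part (i) also saves a factor of $\log n$ in the number of columns. Part (ii) covers the Huber, Cauchy, Tukey and Geman--McClure losses. For the Huber loss it recovers the $O(k)$ ratio of \cite{wy23}.

\end{document}
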